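\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Sign alternation and the coefficients of Harnack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the coefficients of Harnack polynomials (the spectral polynomials of bipartite dimer models on the torus) for every Newton polygon. Nisse recently did this for polygons of lattice width at most two and for polygons with one interior lattice point. Our criterion consists of one linear inequality for each lattice point, evaluated on a planar configuration whose signed Vandermonde matrix has positive leading minors. The proof rests on a theory of interlacing in two variables, which also determines when all convex combinations of given Harnack polynomials are Harnack.
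\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simple Harnack curves are the real curves in $(\C^*)^2$ on which the map $\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$ is at most two-to-one \cite{Mik,MR}. They are also the spectral curves of periodic bipartite dimer models with positive weights \cite{KOS,KO,GK,BCT}. In that setting, the absolute values of the coefficients of the equation are the partition functions at fixed height change. In this paper we determine which arrays of coefficients occur.

The corresponding polynomials in one variable are those whose roots are real and of one sign. Their coefficients were characterized by Aissen, Schoenberg and Whitney \cite{ASW}. In two variables, the coefficients of a Harnack polynomial are nonzero and follow the sign pattern $(-1)^{\beta_1\beta_2}$, up to the symmetries $\pm f(\pm z_1,\pm z_2)$; see \cite{KOS}, \cite[Theorem 3.2]{Nisse} and \cite[Theorem 3.3.1]{Kornev}. Kornev proved that every row of coefficients is real-rooted \cite[Theorem 4.2.1]{Kornev}.

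Nisse took up the problem of finding conditions that are also sufficient. He showed that conditions along lattice lines are not enough once the Newton polygon has an interior lattice point, and he solved the problem for polygons of lattice width one, with one interior lattice point, and of lattice width two \cite[Theorems 26.1, 25.1, 27.10, 28.3]{Nisse}. As far as we know, the problem has remained open for the other polygons, including that of plane quartics.

To state our answer, let $\Delta$ be a convex lattice polygon, let $A=\Delta\cap\Z^2$, and let $I\subseteq A$ be the set of interior lattice points. Put $\varepsilon(\alpha,\beta)=1$ if $\alpha\equiv\beta$ and $\varepsilon(\alpha,\beta)=-1$ otherwise. Here and below, congruences are modulo $2\Z^2$. For $a\in\R^A$, $\alpha\in\Z^2$ and $r\in\R^2$, let
\[
f_a(z)=\sum_{\beta\in A}(-1)^{\beta_1\beta_2}a_\beta z^\beta,
\qquad
F^a_\alpha(r)=\sum_{\beta\in A}\varepsilon(\alpha,\beta)\,a_\beta\, e^{\ip{\beta}{r}}.
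\]
A \emph{configuration} on a finite set $B\subset\Z^2$ is a family $R=(r_\alpha)_{\alpha\in B}$ of points of $\R^2$. Its \emph{signed Vandermonde matrix}, with rows and columns in lexicographic order, is
\[
V(R)=\Big(\varepsilon(\alpha,\beta)\,e^{\ip{\beta}{r_\alpha}}\Big)_{\alpha,\beta\in B}.
\]
We call $R$ \emph{ordered} if $\ip{r_\alpha-r_\beta}{\alpha-\beta}>0$ for all $\alpha\neq\beta$, and all leading principal minors of $V(R)$ are positive. A Harnack polynomial is \emph{strict} if its curve is smooth and transverse to the toric boundary. All other Harnack polynomials are limits of strict ones with the same Newton polygon; see \cite{Olarte} and \cite[Section 3.1]{Kornev}.

\begin{thm}
\label{thm:main}
A real Laurent polynomial $f$ is a strict Harnack polynomial with Newton polygon $\Delta$ if and only if one of the polynomials $\pm f(\pm z_1,\pm z_2)$ equals $f_a$, where $a\in\R^A$ satisfies the following equivalent conditions.
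\begin{enumerate}
\item There is an ordered configuration $R$ on $A$ with $F^a_\alpha(r_\alpha)>0$ for all $\alpha\in A$.
\item Along each edge of $\Delta$, the consecutive entries $a_0,\dots,a_m$ of $a$ are positive and $\sum a_jt^j$ has $m$ distinct real roots. Moreover, there is an ordered configuration $R$ on $I$ with $F^a_\alpha(r_\alpha)>0$ for all $\alpha\in I$.
\end{enumerate}
\end{thm}

In one variable, a polynomial of degree $m$ has $m$ distinct positive roots exactly when its sign alternates along some $m+1$ increasing positive numbers. Theorem~\ref{thm:main} is the two-variable form of this test. Like that test, it asks for the existence of auxiliary points; we do not give a quantifier-free criterion in terms of Toeplitz minors. Note that the conditions on $R$ do not involve $a$, and that for fixed $R$ the conditions in (1) are linear in $a$.

We now describe the method. The complement of the amoeba of a strict Harnack polynomial has one component for each $\alpha\in A$, and we say that a configuration \emph{interlaces} the polynomial if each $r_\alpha$ lies in the corresponding component. In Section~\ref{sec:interlacing} we show that every polynomial having the right signs on an interlacing configuration is again Harnack. In Section~\ref{sec:minors} we show that the interlacing configurations are exactly the ordered ones, because both classes obey the same recursion when a vertex is added to $A$. These two sections use a description of Harnack polynomials by the signs of the functions $F^a_\alpha$. Its proof is a count of tangent lines, which we postpone to Section~\ref{sec:tangents}.

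There are two further consequences. A finite family of strict Harnack polynomials, with normalized signs, has a Harnack convex hull if and only if it has a common interlacing configuration, and it suffices to check this on triples (Theorem~\ref{thm:convex}). Also, the spectral divisors of Kenyon and Okounkov are ordered configurations, and every ordered configuration on $I$ lies on a Harnack curve with prescribed boundary (Corollary~\ref{cor:divisor}).

\section{Definitions}
\label{sec:definitions}

\subsection{Amoebas}

The \emph{amoeba} of a nonzero Laurent polynomial $f$ is the image under $\Log$ of its zero set in $(\C^*)^2$. If $r$ is outside the amoeba, the two winding numbers of $f$ on the torus $\Log^{-1}(r)$ form a vector in $\Z^2$, the \emph{order} of $r$. The set of points of order $\alpha$ is the \emph{hole} $H_\alpha(f)$. It may be unbounded or empty. We write $H_\alpha(a)$ for $H_\alpha(f_a)$, and regard the zero polynomial as having no holes. The condition $r\in H_\alpha(a)$ is open in the pair $(a,r)$.

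We use the following standard facts \cite{FPT,PRu}. Each hole is convex. A nonempty hole has its order in the Newton polygon, and its recession cone is the outer normal cone of the polygon at that point. The hole of a vertex is nonempty, and contains points at which the monomial of that vertex outweighs all the others together. Finally, the Ronkin function of $f$ is convex and has gradient $\alpha$ on $H_\alpha$. Since holes are open, this gives
\begin{equation}
\label{eqn:monotone}
\ip{r-r'}{\alpha-\beta}>0\qquad\text{for } r\in H_\alpha,\ r'\in H_\beta,\ \alpha\ne\beta.
\end{equation}

\begin{defn}
A \emph{strict Harnack polynomial} is a real Laurent polynomial $f$ with two-dimensional Newton polygon such that $df\ne0$ on the curve $C=\{f=0\}\subset(\C^*)^2$, the truncation of $f$ to each edge has no repeated roots, and $\Log$ is at most two-to-one on $C$.
\end{defn}

By \cite[Theorem 1]{MR}, this agrees with Mikhalkin's topological definition of a smooth simple Harnack curve transverse to the toric boundary. We need these properties of such curves.

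\begin{thm}\cite{Mik,MR}
\label{thm:mik}
Among the real Laurent polynomials with Newton polygon $\Delta$, the strict Harnack polynomials form a nonempty open set. For each of them, every lattice point of $\Delta$ is the order of a nonempty hole, and $\Log$ embeds the real locus of $C$ as the boundary of the amoeba.
\end{thm}

\subsection{Alternating arrays}

Call a finite nonempty set $A\subset\Z^2$ \emph{convex} if $A=\conv(A)\cap\Z^2$. For the sake of induction we allow $A$ to be collinear or a single point. The definitions of $f_a$ and $F_\alpha^a$ are unchanged. If $B\subseteq A$, we view $\R^B$ as a subspace of $\R^A$, and we write $\mathbf e_\alpha$ for the standard basis vectors.

Let $\sigma(\alpha)=((-1)^{\alpha_2+1},(-1)^{\alpha_1+1})$, and let $\sigma(\alpha)e^r$ be the real point over $r$ with these signs. The number $(\beta_1+\alpha_1+1)(\beta_2+\alpha_2+1)$ is odd exactly when $\beta\equiv\alpha$. Expanding it gives
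\begin{equation}
\label{eqn:quadrant}
F^a_\alpha(r)=-(-1)^{(\alpha_1+1)(\alpha_2+1)}f_a\big(\sigma(\alpha)e^r\big).
\end{equation}
Thus the four functions $F_\alpha^a$ are, up to sign, the restrictions of $f_a$ to the four real quadrants.

\begin{defn}
An array $a\in\R^A$ is \emph{alternating} if $H_\alpha(a)\neq\varnothing$ for all $\alpha\in A$, and
\begin{equation}
\label{eqn:W}
\{r\in\R^2: F^a_\kappa(r)>0\}=\bigcup_{\alpha\equiv\kappa}H_\alpha(a)\qquad\text{for all }\kappa\in\Z^2.
\end{equation}
We write $\cH_A$ for the set of alternating arrays.
\end{defn}

\begin{example}
\label{ex:line}
Suppose $A=\{\alpha+jv:0\le j\le m\}$ with $v$ primitive, and put $P(t)=\sum(-1)^ja_{\alpha+jv}t^j$. Then $f_a=\pm z^\alpha P(\pm z^v)$ and $F^a_{\alpha+jv}(r)=(-1)^je^{\ip{\alpha}{r}}P(e^{\ip{v}{r}})$. The holes are the strips and half-planes cut out by the moduli of the roots of $P$. So $a$ is alternating if and only if its entries are positive and $P$ has $m$ distinct positive roots.
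\end{example}

\begin{thm}
\label{thm:dictionary}
For every convex set $A$, the set $\cH_A$ is nonempty and open in $\R^A$. If $\Delta=\conv(A)$ is two-dimensional, the strict Harnack polynomials with Newton polygon $\Delta$ are exactly the polynomials $\pm f_a(\pm z_1,\pm z_2)$ with $a\in\cH_A$.
\end{thm}

The proof is in Section~\ref{sec:tangents}, and does not use Sections~\ref{sec:interlacing} and~\ref{sec:minors}.

\begin{defn}
A configuration $R$ on $A$ \emph{interlaces} $a\in\cH_A$ if $r_\alpha\in H_\alpha(a)$ for all $\alpha\in A$. We write $\cI_A$ for the set of configurations that interlace some element of $\cH_A$.
\end{defn}

The set $\cI_A$ is nonempty and open. Observe that $F_\alpha^a(r_\alpha)$ is the entry of the vector $V(R)a$ indexed by $\alpha$. Inequalities between vectors will be read entry by entry.

\section{Interlacing}
\label{sec:interlacing}

\subsection{Limits and paths}

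\begin{lemma}
\label{lem:limit}
Let $a\ne0$ lie in the closure of $\cH_A$. Then $a$ satisfies \eqref{eqn:W}, and $a_\omega>0$ at each vertex $\omega$ of the Newton polygon of $f_a$. In particular, $\cH_A$ contains no affine line.
\end{lemma}

\begin{proof}
Choose $a^n\in\cH_A$ converging to $a$. Suppose $F_\kappa^a(r)>0$. There is a disc $U$ about $r$ on which $F^{a^n}_\kappa>0$ for all large $n$, so $f_{a^n}$ has no zeros in the connected open set $\Log^{-1}(U)$. By Hurwitz's theorem, neither does $f_a$. Hence $r\in H_\alpha(a)$ for some $\alpha$. Then $r\in H_\alpha(a^n)$ for large $n$, which forces $\alpha\equiv\kappa$.

Conversely, suppose $r\in H_\alpha(a)$. Then $r\in H_\alpha(a^n)$ for large $n$, so $F_\alpha^a(r)\ge0$. Equality is impossible by \eqref{eqn:quadrant}, since $r$ is outside the amoeba. This proves \eqref{eqn:W}.

Evaluating $F^a_\omega$ at a point of $H_\omega(a)$ where the monomial $z^\omega$ dominates gives $a_\omega>0$. Finally, $\cH_A$ is invariant under positive scaling. If it contained a line with direction $c\ne0$, both $c$ and $-c$ would lie in its closure, contradicting the positivity at vertices.
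\end{proof}

\begin{lemma}
\label{lem:path}
Let $a^t$, $0\le t\le1$, be a continuous path in $\R^A$ with $a^0\in\cH_A$. Let $B\subseteq A$, and let $r_\alpha\in H_\alpha(a^0)$ for $\alpha\in B$. Suppose that, for all $t$,
\[
F^{a^t}_\alpha(r_\alpha)>0\quad\text{for }\alpha\in B,
\qquad
H_\alpha(a^t)\ne\varnothing\quad\text{for }\alpha\in A\setminus B.
\]
Then $a^t\in\cH_A$ and $r_\alpha\in H_\alpha(a^t)$ for all $t$ and all $\alpha\in B$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $t$ for which the conclusion holds. It contains $0$, and it is open by Theorem~\ref{thm:dictionary}. Let $t$ be in the closure of $T$. The hypotheses imply $a^t\ne0$, so $a^t$ satisfies \eqref{eqn:W} by Lemma~\ref{lem:limit}. Therefore each $r_\alpha$ lies in a hole of $a^t$. That hole has order $\alpha$, because the order of $r_\alpha$ is locally constant in $t$. So all the holes of $a^t$ indexed by $A$ are nonempty, and $t\in T$. Hence $T=[0,1]$.
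\end{proof}

The sign of $F_\alpha^a$ determines the order of a point only modulo $2$. The next lemma removes this ambiguity.

\begin{lemma}
\label{lem:midpoint}
Let $R$ interlace $a\in\cH_A$, and let $\alpha\in A$. Suppose that $F_\alpha^a(r)>0$ and that $\ip{r-r_\gamma}{\alpha-\gamma}\ge0$ for all $\gamma\in A\setminus\{\alpha\}$. Then $r\in H_\alpha(a)$.
\end{lemma}

\begin{proof}
We have $r\in H_\beta(a)$ for some $\beta\equiv\alpha$. If $\beta\ne\alpha$, then $\gamma=(\alpha+\beta)/2$ is a third point of $A$. By \eqref{eqn:monotone}, $\ip{r-r_\gamma}{\beta-\gamma}>0$. Since $\beta-\gamma=\gamma-\alpha$, this contradicts the hypothesis.
\end{proof}

\subsection{The alternation theorem}

\begin{thm}
\label{thm:alternation}
Let $R\in\cI_A$. Then $V(R)$ is invertible, and
\[
\{b\in\R^A: V(R)b>0\}=\{b\in\cH_A: R\text{ interlaces }b\}.
\]
\end{thm}

\begin{proof}
The right side is contained in the left side by \eqref{eqn:W}. Let $R$ interlace $a$. If $V(R)b>0$, then Lemma~\ref{lem:path}, with $B=A$, applies to the segment from $a$ to $b$. This gives the other inclusion. If $V(R)c=0$, it follows that $a+\R c\subseteq\cH_A$, so $c=0$ by Lemma~\ref{lem:limit}.
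\end{proof}

\subsection{Convex combinations}

For real-rooted polynomials in one variable, the analogue of the next theorem is in the work of Dedieu \cite{Dedieu} and of Chudnovsky and Seymour \cite{CS}. There it suffices to check pairs.

\begin{thm}
\label{thm:convex}
For $a^1,\dots,a^m\in\cH_A$, the following are equivalent.
\begin{enumerate}
\item Every convex combination of $a^1,\dots,a^m$ lies in $\cH_A$.
\item Some configuration interlaces all of $a^1,\dots,a^m$.
\item Every convex combination of at most three of $a^1,\dots,a^m$ lies in $\cH_A$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:alternation} shows that (2) implies (1). Assume (1) and fix $\alpha\in A$. For $t$ in the standard simplex, put $a(t)=\sum t_ia^i$. We claim that
\begin{equation}
\label{eqn:kkm}
H_\alpha(a(t))\subseteq\bigcup_{i:\,t_i>0}H_\alpha(a^i).
\end{equation}
If $r\in H_\alpha(a(t))$, then $F_\alpha^{a(t)}(r)>0$, so $F_\alpha^{a^i}(r)>0$ for some $i$ with $t_i>0$. The value at $r$ stays positive along the segment from $a(t)$ to $a^i$, which lies in $\cH_A$. So $r$ stays outside the amoeba and keeps its order. This proves \eqref{eqn:kkm}.

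A point of $H_\alpha(a(t))$ remains in that hole when $t$ changes slightly, and holes are convex. A partition of unity therefore gives a continuous map $t\mapsto r(t)\in H_\alpha(a(t))$. By \eqref{eqn:kkm}, the open sets $U_i=\{t:r(t)\in H_\alpha(a^i)\}$, for $i\in J$, cover the face of the simplex spanned by $J$. By the Knaster--Kuratowski--Mazurkiewicz lemma for open sets, all the $U_i$ have a common point. Hence $\bigcap_iH_\alpha(a^i)\ne\varnothing$ for each $\alpha$, which is (2).

Clearly (1) implies (3). If (3) holds, the argument just given shows that any three of the convex sets $H_\alpha(a^i)\subset\R^2$ meet. Helly's theorem then gives (2).
\end{proof}

\section{Minors}
\label{sec:minors}

In Section~\ref{sec:vertex} we describe how $\cI_A$ changes when one vertex is added to $A$. In Section~\ref{sec:ordered} we match this with the definition of an ordered configuration. We treat the edges of $\Delta$ and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:edges}.

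\subsection{Adding a vertex}
\label{sec:vertex}

Let $A$ be convex with $|A|\ge2$, let $\omega$ be a vertex of $\conv(A)$, and put $A'=A\setminus\{\omega\}$. Then $A'$ is convex. Let $\cJ$ be the set of restrictions to $A'$ of the configurations in $\cI_A$. It is nonempty and open.

\begin{lemma}
\label{lem:vertex}
Let $R'\in\cJ$. If $b\in\R^A$ satisfies $b_\omega>0$ and $F_\alpha^b(r_\alpha)>0$ for all $\alpha\in A'$, then $b\in\cH_A$ and $r_\alpha\in H_\alpha(b)$ for all $\alpha\in A'$.
\end{lemma}

\begin{proof}
Choose $a\in\cH_A$ interlaced by an extension of $R'$. By Lemma~\ref{lem:limit}, $a_\omega>0$. The entry at $\omega$ is thus positive along the segment from $a$ to $b$, so the hole of order $\omega$ is never empty. Apply Lemma~\ref{lem:path} with $B=A'$.
\end{proof}

\begin{lemma}
\label{lem:clopen}
The set $\cJ$ is contained in $\cI_{A'}$, and is relatively closed in it.
\end{lemma}

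\begin{proof}
Let $R'\in\cJ$, and choose $a$ as in the previous proof. If $c\in\R^{A'}$ and $V(R')c=0$, then $a+\R c\subseteq\cH_A$ by Lemma~\ref{lem:vertex}, so $c=0$. Hence there is $a'\in\R^{A'}$ with $V(R')a'>0$. For small $\delta>0$, Lemma~\ref{lem:vertex} applies to $a'+\delta\mathbf e_\omega$. Letting $\delta\to0$, Lemma~\ref{lem:limit} shows that $a'$ satisfies \eqref{eqn:W}. So each $r_\alpha$ lies in a hole of $a'$, whose order is $\alpha$ by continuity. Therefore $a'\in\cH_{A'}$ and $R'\in\cI_{A'}$.

Now suppose $R'\in\cI_{A'}$ is a limit of configurations $R^n\in\cJ$. Let $R'$ interlace $a'$. Fix $\delta>0$ so that $b=a'+\delta\mathbf e_\omega$ satisfies $F^b_\alpha(r_\alpha)>0$ for all $\alpha\in A'$. The same inequalities hold on $R^n$ for large $n$. By Lemma~\ref{lem:vertex}, $b\in\cH_A$ and $r^n_\alpha\in H_\alpha(b)$. By \eqref{eqn:W}, the limit $r_\alpha$ also lies in a hole of $b$, which must be $H_\alpha(b)$. So $R'\in\cJ$.
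\end{proof}

For $R'\in\cI_{A'}$, the matrix $V(R')$ is invertible. So there is a unique $L\in\R^A$ with
\[
L_\omega=1,\qquad F^L_\alpha(r_\alpha)=0\quad\text{for all }\alpha\in A'.
\]
Let $R$ be the extension of $R'$ by a point $r_\omega$. Replacing the column of $V(R)$ indexed by $\omega$ with $V(R)L$ does not change the determinant, so
\begin{equation}
\label{eqn:schur}
\det V(R)=F^L_\omega(r_\omega)\,\det V(R').
\end{equation}

\begin{lemma}
\label{lem:fibre}
Let $R'\in\cJ$. The following are equivalent.
\begin{enumerate}
\item $R\in\cI_A$.
\item $r_\omega\in H_\omega(L)$.
\item $F^L_\omega(r_\omega)>0$, and $\ip{r_\omega-r_\gamma}{\omega-\gamma}>0$ for all $\gamma\in A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $c=V(R)^{-1}\mathbf e_\omega$. By Theorem~\ref{thm:alternation}, $c$ is a limit of alternating arrays interlaced by $R$. Since $F^c_\omega(r_\omega)=1$, Lemma~\ref{lem:limit} puts $r_\omega$ in a hole of $c$, and its order is $\omega$ by continuity. Hence $\omega$ belongs to the Newton polygon of $f_c$ and is a vertex of it, so $c_\omega>0$. By the uniqueness of $L$, we have $c=c_\omega L$. This gives (2) and the first inequality of (3). The other inequalities follow from \eqref{eqn:monotone}.

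For the converses, let $R'$ interlace $a'\in\cH_{A'}$, and put $b=L+\delta a'$ with $\delta>0$. By Lemma~\ref{lem:vertex}, $b\in\cH_A$ and $r_\alpha\in H_\alpha(b)$ for $\alpha\in A'$. If (2) holds, then $r_\omega\in H_\omega(b)$ for small $\delta$. If (3) holds, then $F^b_\omega(r_\omega)>0$ for small $\delta$, and $r_\omega\in H_\omega(b)$ by Lemma~\ref{lem:midpoint}. In both cases $R$ interlaces $b$.
\end{proof}

\begin{corollary}
\label{cor:onto}
The set $\cI_A$ is connected. For every convex $B\subseteq A$, restriction maps $\cI_A$ onto $\cI_B$.
\end{corollary}

\begin{proof}
We use induction on $|A|$. If $|A|=1$, then $\cI_A=\R^2$. Otherwise, let $\omega$ be any vertex. Since $\cI_{A'}$ is connected, Lemma~\ref{lem:clopen} gives $\cJ=\cI_{A'}$. The map $\cI_A\to\cI_{A'}$ is thus an open surjection, and its fibres are convex by Lemma~\ref{lem:fibre}(2). So $\cI_A$ is connected. If $B\neq A$, some vertex $\omega$ lies outside $B$, and we apply the inductive hypothesis to $B\subseteq A'$.
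\end{proof}

\subsection{Ordered configurations}
\label{sec:ordered}

\begin{thm}
\label{thm:ordered}
A configuration on a convex set $A$ lies in $\cI_A$ if and only if it is ordered.
\end{thm}

\begin{proof}
If $|A|=1$, every configuration has both properties. Otherwise, let $\omega$ be the lexicographically last point of $A$, which is a vertex, and let $R'$ be the restriction of $R$ to $A'$. By Corollary~\ref{cor:onto}, Lemma~\ref{lem:fibre} and \eqref{eqn:schur}, we have $R\in\cI_A$ if and only if
\[
R'\in\cI_{A'},\qquad \frac{\det V(R)}{\det V(R')}>0,\qquad \ip{r_\omega-r_\gamma}{\omega-\gamma}>0\ \text{ for all }\gamma\in A'.
\]
Ordered configurations satisfy the same recursion by definition.
\end{proof}

\begin{remark}
The leading minors $d_k$ of $V(R)$ can be tested by condensation. Number the points of $A$ in lexicographic order, and let $\tau_k(i,j)$ be the minor on rows $1,\dots,k,i$ and columns $1,\dots,k,j$. Then $d_0=1$, $d_{k+1}=\tau_k(k+1,k+1)$, and the Desnanot--Jacobi identity gives
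\[
d_k\,\tau_{k+1}(i,j)=d_{k+1}\,\tau_k(i,j)-\tau_k(i,k+1)\,\tau_k(k+1,j).
\]
\end{remark}

\subsection{The edges of the polygon}
\label{sec:edges}

Now let $\Delta=\conv(A)$ be two-dimensional. The set $I$ is convex or empty; if it is empty, conditions indexed by it are vacuous. We call an array on $A\setminus I$ \emph{admissible} if its restriction to the set $E$ of lattice points of each edge lies in $\cH_E$. By Example~\ref{ex:line}, this is the edge condition of Theorem~\ref{thm:main}(2).

An admissible array is specified by arbitrary positive entries at the vertices, together with the ratios of consecutive roots on each edge, which are arbitrary numbers greater than $1$. In particular, the admissible arrays form a path-connected set.

\begin{lemma}
\label{lem:edge}
If $a\in\R^A$ has admissible boundary, then $H_\alpha(a)\ne\varnothing$ for all $\alpha\in A\setminus I$. Every $a\in\cH_A$ has admissible boundary.
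\end{lemma}

\begin{proof}
Let $\alpha\in E$, let $n$ be an outer normal to that edge, and put $a^t_\beta=a_\beta e^{t\ip{n}{\beta-\alpha}}$. Then $H_\alpha(a^t)=H_\alpha(a)-tn$, and $a^t\to a|_E$ as $t\to\infty$. A point of $H_\alpha(a|_E)$ lies in $H_\alpha(a^t)$ for large $t$, which proves the first statement.

If $a\in\cH_A$, then $a^t\in\cH_A$, so $a|_E$ satisfies \eqref{eqn:W} by Lemma~\ref{lem:limit}. Since $n$ lies in the recession cone of $H_\alpha(a)$, we have $H_\alpha(a)\subseteq H_\alpha(a^t)$ for $t\ge0$. The amoeba of $f_{a|_E}$ is a finite union of lines, so some $r\in H_\alpha(a)$ avoids it. By continuity of the order, $r\in H_\alpha(a|_E)$. Hence $a|_E\in\cH_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dictionary}, we must show that each of (1) and (2) is equivalent to $a\in\cH_A$. For (1), combine Theorems~\ref{thm:alternation} and~\ref{thm:ordered}.

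If $a\in\cH_A$, its boundary is admissible by Lemma~\ref{lem:edge}. The restriction to $I$ of a configuration interlacing $a$ is ordered, by Corollary~\ref{cor:onto} and Theorem~\ref{thm:ordered}. So (2) holds.

Conversely, assume (2). By the same two results, $R$ extends to a configuration interlacing some $a^0\in\cH_A$. Join the boundary of $a^0$ to that of $a$ by a path of admissible arrays. Since $V(R)$ is invertible, this path extends uniquely to a continuous path $a^t$ in $\R^A$ with
\[
F_\alpha^{a^t}(r_\alpha)=(1-t)F_\alpha^{a^0}(r_\alpha)+tF_\alpha^a(r_\alpha)>0\qquad\text{for }\alpha\in I.
\]
By uniqueness it runs from $a^0$ to $a$. Lemma~\ref{lem:edge} allows us to apply Lemma~\ref{lem:path} with $B=I$. We conclude that $a\in\cH_A$, and also that $r_\alpha\in H_\alpha(a)$ for $\alpha\in I$.
\end{proof}

The spectral data of a dimer model consist of a Harnack curve and one point on each of its compact ovals \cite{KO}. Our inequalities describe where these points can lie, without reference to the curve or its boundary.

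\begin{corollary}
\label{cor:divisor}
Suppose $I\neq\varnothing$, and let $R$ be a configuration on $I$.
\begin{enumerate}
\item If $a\in\cH_A$ and $r_\alpha\in\partial H_\alpha(a)$ for all $\alpha\in I$, then $R$ is ordered.
\item If $R$ is ordered, then every admissible boundary extends to a unique $a\in\R^A$ such that $f_a$ vanishes at all the points $\sigma(\alpha)e^{r_\alpha}$. This $a$ is a limit of arrays $b\in\cH_A$ with the same boundary and with $r_\alpha\in H_\alpha(b)$ for all $\alpha\in I$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we first show that $V(R)$ is invertible, by the usual argument that such a divisor is nonspecial (compare \cite{KO}). Suppose $c\in\R^I$ is nonzero and $V(R)c=0$. Then $f_c\,dz_1/(z_1z_2\,\partial f_a/\partial z_2)$ is a nonzero real holomorphic differential on the compactified curve, which has genus $g=|I|$. It vanishes at a point of each of the $g$ ovals. It has an even number of zeros on each oval, so it has at least $2g$ zeros, which is impossible.

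Now choose $c\in\R^I$ with $V(R)c>0$, and a configuration $S$ interlacing $a$. For small $\delta>0$, the array $b=a+\delta c$ is alternating and interlaced by $S$, and $F^b_\alpha(r_\alpha)>0$ for $\alpha\in I$. By \eqref{eqn:monotone}, $\ip{r_\alpha-s_\gamma}{\alpha-\gamma}\ge0$ for all $\gamma\in A$. So $r_\alpha\in H_\alpha(b)$ by Lemma~\ref{lem:midpoint}, and $R$ is ordered by Corollary~\ref{cor:onto} and Theorem~\ref{thm:ordered}.

In (2), existence and uniqueness hold because $V(R)$ is invertible. If $V(R)c>0$, the proof of Theorem~\ref{thm:main} applies to $b=a+\delta c$ for every $\delta>0$.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose $I=\{0\}$. No other point of $A$ is congruent to $0$, since half of it would be a second interior point. So an array with admissible boundary is alternating exactly when $a_0>\min_r\sum_{\beta\ne0}a_\beta e^{\ip{\beta}{r}}$. This is the strict case of \cite[Theorem 27.10]{Nisse}.
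\end{example}

\begin{example}
Consider plane quartics, with lattice points indexed by triples $(i,j,k)$ of sum $4$. Let each edge carry the admissible entries $1,p,q,p,1$, and let the three interior entries equal $c$. If this array is alternating, then the hole of order $(2,1,1)$ is convex and invariant under exchanging the last two coordinates. It therefore contains a point with homogeneous coordinates $e^r=(t:1:1)$. So we need only test the configuration formed by this point and its cyclic shifts.

Up to positive row factors, $V(R)$ has diagonal entries $t$ and all other entries $-1$. Thus $R$ is ordered exactly when $t>2$. The points congruent to $(2,1,1)$ are itself, $(0,3,1)$ and $(0,1,3)$. By Theorem~\ref{thm:main}, the array is alternating if and only if
\[
c>\min_{t>2}\ \frac{t^4+2pt^3+2qt^2+2pt+2+q-2p}{t^2-2t}.
\]
As $(p,q)\to(4,6)$, the threshold tends to $124$, attained at $t=4$. This is the absolute value of the interior coefficients for the uniform dimer model on the $4\times4$ honeycomb torus.

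The condition on minors cannot be omitted from Theorem~\ref{thm:main}. For $1<t<2$ and very negative $c$, every other inequality in part (2) holds.
\end{example}

\section{Tangents}
\label{sec:tangents}

It remains to prove Theorem~\ref{thm:dictionary}. Example~\ref{ex:line} covers collinear sets, so we assume that $\Delta=\conv(A)$ is two-dimensional. The count below is a form of the logarithmic Gauss map argument of Mikhalkin \cite{Mik} and of Passare and Risler \cite{PRi}. The signs of a Harnack polynomial over its holes are also studied in \cite{KOS} and \cite[Section 23]{Nisse}.

\subsection{Alternating arrays are Harnack}

We use Bernstein's theorems \cite{Bernstein} in the following form. Two Laurent polynomials with Newton polygon $\Delta_0$ have at most $2\Area(\Delta_0)$ isolated common zeros in $(\C^*)^2$, counted with multiplicity. If $\Area(\Delta_0)>0$ and their truncations to some edge have a common zero in $(\C^*)^2$, the inequality is strict.

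Fix $a\in\cH_A$. Write $f=f_a$, $H_\alpha=H_\alpha(a)$ and $C=\{f=0\}$. Since all the holes are nonempty, $f$ has Newton polygon $\Delta$. By \eqref{eqn:W}, $F^a_\alpha$ vanishes on $\partial H_\alpha$, so
\[
\Gamma_\alpha=\{\sigma(\alpha)e^r:r\in\partial H_\alpha\}
\]
consists of real points of $C$. For $v\in\R^2$, put $D_v=v_1z_1\partial_{z_1}+v_2z_2\partial_{z_2}$.

\begin{lemma}
\label{lem:count}
The polynomial $f$ is irreducible, $df\ne0$ on $C$, and the edge truncations of $f$ have no repeated roots. If $v$ has irrational slope, every solution of $f=D_vf=0$ in $(\C^*)^2$ lies in $\bigcup_\alpha\Gamma_\alpha$.
\end{lemma}

\begin{proof}
We first check that the sets $\Gamma_\alpha$ are disjoint. If $\alpha\not\equiv\beta$, then $\Gamma_\alpha$ and $\Gamma_\beta$ lie in different quadrants. If $\alpha\equiv\beta$ are distinct, let $\gamma$ be their midpoint. By \eqref{eqn:monotone}, a common point $r$ of $\overline{H_\alpha}$ and $\overline{H_\beta}$ would satisfy $\ip{r-r'}{\alpha-\gamma}=0$ for all $r'$ in the nonempty open set $H_\gamma$. This is impossible.

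Let $u\neq0$ be perpendicular to $v$. By \eqref{eqn:monotone}, each function $\ip{\beta-\alpha}{\cdot}$ with $\beta\in A$ is bounded above on $H_\alpha$. Suppose $u$ points from $\alpha$ into the interior of $\Delta$. Then $-u$ and the vectors $\beta-\alpha$ positively span $\R^2$, so $\ip{u}{\cdot}$ attains a maximum on $\overline{H_\alpha}$. The same holds with $-u$ in place of $u$.

Both of $\pm u$ point into the interior of $\Delta$ when $\alpha\in I$. Since $u$ is not parallel to an edge, exactly one of them does so at each boundary lattice point, except at the two vertices where $\ip{v}{\cdot}$ is extremal. Using Pick's formula, we obtain
\[
2|I|+|A\setminus I|-2=2\Area(\Delta)
\]
distinct points of $\bigcup\Gamma_\alpha$, each lying over a maximum or minimum of $\ip{u}{\cdot}$ on the closure of a hole.

Let $f_0$ be a real reduced equation of $C$, with Newton polygon $\Delta_0$. Each of our points satisfies $D_vf_0=0$. Otherwise, near that point the real locus would be a smooth arc transverse to the level lines of $\ip{u}{\cdot}$. The hole would contain one side of the arc, and the point would not be extremal.

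The system $f_0=D_vf_0=0$ has finitely many solutions. Indeed, a common irreducible factor $\phi$ would divide $D_v\phi$. Comparing Newton polygons gives $D_v\phi=\lambda\phi$ for a constant $\lambda$, so $\phi$ would be a monomial, because $v$ has irrational slope.

After adding a generic multiple of $f_0$ to $D_vf_0$, we may apply Bernstein's bound, which gives $\Area(\Delta_0)\ge\Area(\Delta)$. Since $\Delta_0$ is a Minkowski summand of $\Delta$, the quotient $f/f_0$ is a monomial. So our points are all of the solutions, and they are simple. A singular point of $C$ would be a multiple solution, and a repeated root on an edge would make Bernstein's inequality strict. Neither can occur.

Finally, suppose $f=\phi\psi$, where neither factor is a monomial. The two curves are disjoint because $C$ is smooth. Applying Bernstein's bound to each factor, the number of solutions is at most twice the sum of the areas of their Newton polygons. This is less than $2\Area(\Delta)$, since their mixed area is positive. So $f$ is irreducible.
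\end{proof}

\begin{lemma}
\label{lem:forward}
If $a\in\cH_A$, then $f_a$ is a strict Harnack polynomial.
\end{lemma}

\begin{proof}
We must show that $\Log$ is at most two-to-one on $C$. Its critical points are the points at which the logarithmic Gauss map $G=[z_1\partial_{z_1}f:z_2\partial_{z_2}f]$ is real. By Lemma~\ref{lem:count}, $G$ is a nonconstant holomorphic map on a connected curve, and its fibres over real irrational values lie in $\bigcup\Gamma_\alpha$. Since $G$ is an open map and $\bigcup\Gamma_\alpha$ is closed, the same is true over all real values. So the critical locus of $\Log$, the real locus of $C$ and $\bigcup\Gamma_\alpha$ coincide. Moreover, $G$ is unramified at real points, since near a ramification point $G^{-1}(\R\mathbb P^1)$ would not be a single arc.

Let $z\in\Gamma_\alpha$ and $r=\Log z$. Take logarithmic coordinates centered at $z$ and make a real linear change of variables. Then $C$ is locally the graph of a holomorphic function $\phi$ with real Taylor coefficients, and $\phi''(0)\ne0$ because $G$ is unramified. In these coordinates $\Log$ is
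\[
s+iy\longmapsto\Big(s,\ \phi(s)-\tfrac12\phi''(s)y^2+O(y^4)\Big).
\]
This is a fold. It is at most two-to-one near $z$, and its image covers one side of the real arc. The other side lies in $H_\alpha$. Hence $r$ is on the boundary of no other hole, and $z$ is the only real point of $C$ over $r$. There is no nonreal point over $r$, since $\Log$ would be open there. So the fibre over $r$ is $\{z\}$. As $\Log$ is proper, all nearby fibres have at most two points.

Over the complement of $\bigcup\partial H_\alpha$, the map $\Log$ is a proper local homeomorphism, so the size of its fibres is constant on each component. Each component comes arbitrarily close to a point of some $\partial H_\alpha$. Therefore every fibre has at most two points.
\end{proof}

\subsection{Normalizing the signs}

\begin{lemma}
\label{lem:sign}
Let $a\in\R^A$ and $H_\alpha(a)\ne\varnothing$. Then $(-1)^{\alpha_1\alpha_2}z^{-\alpha}f_a(z)$ has the same sign $s_\alpha(a)$ at all real points over $H_\alpha(a)$. Consequently, $F^a_\kappa$ has sign $s_\alpha(a)\varepsilon(\kappa,\alpha)$ on that hole.
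\end{lemma}

\begin{proof}
On $\Log^{-1}(H_\alpha(a))$, the function $z^{-\alpha}f_a(z)$ has no zeros and has winding numbers zero. So it has a continuous argument $\theta$. The function $\theta(z)+\theta(\bar z)$ takes values in $2\pi\Z$ and is therefore constant. Hence $\theta$ has the same value at all real points. The last statement follows from \eqref{eqn:quadrant}, applied to $a$ and to $\mathbf e_\alpha$.
\end{proof}

\begin{lemma}
\label{lem:backward}
If $f$ is a strict Harnack polynomial with Newton polygon $\Delta$, then one of the polynomials $\pm f(\pm z_1,\pm z_2)$ equals $f_a$ with $a\in\cH_A$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:mik}, all the holes are nonempty. By \eqref{eqn:monotone}, none contains a line. So each $\partial H_\alpha$ is connected, and is a component of the embedded image of the real locus. Two holes cannot share such a component, since they would then be half-planes. Thus the closures of the holes are disjoint. Their complement $U$ is connected, because a path entering a hole can be rerouted along a collar of its boundary.

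It follows that $f$ has constant sign over $U$ in each real quadrant. Over $H_\alpha$, an even number of the four signs are negative, by Lemma~\ref{lem:sign}. Exactly one of the four changes across $\partial H_\alpha$, because $C$ is smooth and $\Log$ is injective on its real locus. So over $U$ an odd number are negative. The substitutions $\pm f(\pm z_1,\pm z_2)$ act transitively on the eight sign patterns of this kind. By \eqref{eqn:quadrant}, one of these patterns makes all four functions $F^a_\kappa$ negative on $U$, and we choose that one.

Now exactly one of the four functions is positive on $H_\alpha$. By Lemma~\ref{lem:sign}, it is $F_\alpha^a$. None is positive on $\overline U$, which is the amoeba. This proves \eqref{eqn:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
Lemmas~\ref{lem:forward} and~\ref{lem:backward} give the description of strict Harnack polynomials, and then $\cH_A\ne\varnothing$ by Theorem~\ref{thm:mik}.

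To prove openness, let $a\in\cH_A$ and let $a'$ be close to $a$. By Theorem~\ref{thm:mik}, $f_{a'}$ is a strict Harnack polynomial. So there are $s\in\{\pm1\}$, $\tau\in\{\pm1\}^2$ and $b\in\cH_A$ with $f_b(z)=sf_{a'}(\tau z)$. For each $\alpha\in A$ we have $s_\alpha(b)=1$, and $s_\alpha(a')=s_\alpha(a)=1$ by continuity. Since $s_\alpha(b)=s\tau^\alpha s_\alpha(a')$, it follows that $s\tau^\alpha=1$ for all $\alpha\in A$. Hence $a'=b\in\cH_A$.
\end{proof}

\end{document}
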